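\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The finite-difference Allen--Cahn equation at fixed resolution]{Interface motion for the finite-difference Allen--Cahn equation with mesh size proportional to the interface width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase-field computations are usually run with a fixed number of grid points across the interface. We determine how the interface then moves, for the finite-difference Allen--Cahn equation with interface width $\e$ and mesh size $\delta$, in every dimension. Uniformly as $\e\to0$, and to all orders in $\ell=\delta/\e$, it follows an \emph{anisotropic} curvature flow. In particular, its distance from a smooth mean curvature flow is $O(\e^\alpha+\ell^2)$ for some $\alpha>0$, and the term $\ell^2$ is optimal. We also show that the scheme converges to mean curvature flow if and only if $\delta/\e\to0$. Convergence was previously known for $\delta=O(\e^p)$ with $p>1$.
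\end{abstract}

\maketitle

{\small\noindent{\bf Keywords}: finite differences, Allen--Cahn equation, anisotropic curvature flow, pinning, small divisors, calibrations.

\noindent{\it Mathematics Subject Classification}: 65M06, 65M15, 35K57, 53E10, 37L60.}

\section{Introduction}

A standard way of computing a moving interface is to replace it by a transition layer of small width $\e$. For motion by mean curvature the layer is described by the Allen--Cahn equation
\[
\partial_tu=\Delta u-\e^{-2}W'(u),\qquad W(u)=\tfrac12(1-u^2)^2,
\]
whose limit as $\e\to0$ is well understood \cite{Chen,dMS,ESS,BS}. A computation involves a second length, the mesh size $\delta$. The simplest discretisation is
\begin{equation}\label{AC}
\partial_tu=\Delta_\delta u-\e^{-2}W'(u)\qquad\text{in }\delta\Z^n\times(0,+\infty),
\end{equation}
where $\Delta_\delta$ is the nearest-neighbour Laplacian. In practice the layer is resolved by a fixed number of grid points, so that the ratio $\ell=\delta/\e$ does not change when $\e$ is reduced.

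The available convergence results do not cover this choice. Chen, Elliott, Gardiner and Zhao \cite{CEGZ} proved convergence of a finite-difference scheme when $\delta=O(\e^p)$ for some $p>1$. For finite elements and the double-obstacle potential, Nochetto and Verdi \cite{NV} obtained convergence past singularities when $\delta^2=o(\e^3)$. The error bounds of Feng and Prohl \cite{FP} grow polynomially in $1/\e$. To our knowledge it has remained open what the exact mesh condition is, and how the interface moves when $\ell$ is small and fixed.

The restriction has a clear cause. Curvature acts in \eqref{AC} as a force of order $1/\e$, whereas an expansion of the layer to order $N$ leaves an error of order $\ell^{2N}/\e^2$. For fixed $\ell$ the error dominates, whatever $N$ is. Moreover, lattices do pin fronts \cite{Keener}, with a strength that depends on the direction \cite{CMV,HM}. The same difficulty arises in periodic media. There, Barles and Souganidis \cite{BS} derived an anisotropic flow under the assumption that smooth standing waves exist in all directions. Morfe \cite{Morfe} showed that this assumption can fail, and treated graphs in laminar media. Feldman and Morfe \cite{FM} found coefficients, uniformly close to a constant, for which no interface moves. For a thresholding scheme the dependence on the mesh was studied by Misiats and Yip \cite{MY}.

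The static theory is more complete. Braides and Yip \cite{BY}, for the Modica--Mortola functional, and Bach, Braides and Zeppieri \cite{BBZ}, for the Ambrosio--Tortorelli functional, showed that the $\Gamma$-limit of the finite-difference energies is decided by the limit of $\delta/\e$. Our starting point is the idea behind \cite[Sections 4, 5 and 7]{BBZ}. At fixed $\ell$ the interface is governed by an optimal-profile problem on the lattice, and the errors in a discrete Modica--Mortola inequality depend on $\ell$ alone, with no factor $1/\e$. We apply this idea to the dynamics.

We construct planar lattice profiles, with energy $\sigma(\nu)$ and friction $M(\nu)$ in the direction $\nu$. We then prove that the interface of \eqref{AC} moves with normal velocity $V$ given by
\begin{equation}\label{i:law}
M(\nu)\,V=-\operatorname{div}_\Gamma D\sigma(\nu),
\end{equation}
up to an error $C_m(\e^\alpha+\ell^{2m})$ in its position, for every $m$. This is the form of law predicted by Spohn \cite{Spohn}. Its first two terms are
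\begin{equation}\label{i:law2}
V=-H+\frac25\,\ell^2\sum_{k=1}^n\nu_k^2\,\mathrm{II}_{kk}+O(\ell^4),
\end{equation}
where $\mathrm{II}=D_\Gamma\nu$ and $H=\tr\mathrm{II}$. Grid corrections of order $\ell^2$ were computed formally by Karma and Rappel \cite{KR}. The three regimes are as follows.

\smallskip
\emph{Critical regime: $\delta\sim\e$.} For small $\ell$ we prove \eqref{i:law} by two different barrier constructions. In Diophantine directions a Newton iteration, modelled on Moser's stability theorem for minimal foliations \cite{Moser}, removes the error $\ell^{2N}/\e^2$ altogether. If one principal curvature has the right sign, these exact profiles can be joined into a barrier whose corners skip all the other directions. A barrier for a strictly convex shrinking phase cannot skip any direction. In that case we use the energy: pinning may delay a front, but the front cannot dissipate more energy than it releases. A lattice Modica--Mortola inequality makes this quantitative. Finally, for \emph{every} fixed $\ell>0$, we show that mean curvature flow is not the limit.

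\smallskip
\emph{Subcritical regime: $\delta\ll\e$.} Our estimate is uniform in $\ell$. It therefore gives convergence to mean curvature flow, also past singularities, however slowly $\delta/\e$ tends to zero.

\smallskip
\emph{Supercritical regime: $\delta\gg\e$.} The interface does not move, by the argument of \cite{Keener}.

\smallskip
We keep time continuous and do not optimise $\alpha$. For fixed $\ell$ we locate all limit interfaces up to $O(\ell^{2m})$ for every $m$; we do not claim that the limit is unique.

Section \ref{s:setting} contains the statements. Approximate and exact planar profiles are constructed in Sections \ref{s:profiles} and \ref{s:kam}, and the barriers in Section \ref{s:barriers}. The convergence results are proved in Section \ref{s:conv}, and the necessity of the mesh condition in Section \ref{s:nec}.

\section{Setting and main results}\label{s:setting}

\noindent{\bf Notation.} Throughout, $n\ge2$ and $e_1,\dots,e_n$ is the standard basis of $\R^n$. A \emph{site} is a point of $\delta\Z^n$ and a \emph{bond} is a pair $(x,x+\delta e_k)$ of sites. We set $\ell:=\delta/\e$ and
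\begin{gather*}
\Delta_\delta u(x):=\delta^{-2}\sum_{k=1}^n\big(u(x+\delta e_k)+u(x-\delta e_k)-2u(x)\big),\\
\PP u:=\partial_tu-\Delta_\delta u+\e^{-2}W'(u).
\end{gather*}
We write $T:=\tanh$, $S:=T'=1-T^2$ and $\omega(s):=1/\cosh(\operatorname{Re}s)$. Thus $T''=W'(T)$, and $W''(z)=4-6(1-z^2)$. Up to Section \ref{s:conv}, the constants $C,c>0$ and those implicit in $O(\cdot)$ are independent of $\e,\delta,\ell$ and of the small parameters $\gamma,\theta,\eta,r$ introduced below.

\medskip
\noindent{\bf Setting.} A \emph{solution} is a solution of \eqref{AC} with values in $[-1,1]$. There is exactly one for each initial datum with values in $[-1,1]$. Since \eqref{AC} is a cooperative system of ordinary differential equations, the comparison principle holds, both on $\delta\Z^n$ and on finite sets of sites.

In Section \ref{s:profiles} we define smooth even functions $\sigma_j,M_j$ on $S^{n-1}$, $j\ge0$, beginning with
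\begin{equation}\label{coeff}
\sigma_0=M_0=\frac43,\qquad\sigma_1(\nu)=-\frac2{45}\sum_k\nu_k^4,\qquad M_1(\nu)=\frac2{15}\sum_k\nu_k^4 .
\end{equation}
We extend $\sigma_j$ one-homogeneously, and for $m\ge1$ we consider the law
\begin{equation}\label{law}
\Big(\sum_{j<m}\ell^{2j}M_j(\nu)\Big)V=-\operatorname{div}_\Gamma\Big(\sum_{j<m}\ell^{2j}D\sigma_j(\nu)\Big),
\end{equation}
where $\nu$ is the outer normal and $V$ the outer normal velocity. For $m=1$ this is mean curvature flow. For $m\ge2$, \eqref{coeff} gives \eqref{i:law2}.

Let $\Omega$ be a bounded open set whose boundary has a smooth mean curvature flow on $[0,t_*]$. For normal graphs over this flow, \eqref{law} is a quasilinear parabolic equation depending smoothly on $\ell^2$. For small $\ell$ it therefore has a smooth solution $\partial\Omega^\ell_t$, $0\le t\le t_*$, with $\Omega_0^\ell=\Omega$, which depends smoothly on $\ell^2$. We denote by $\rho(\cdot,t)$ the signed distance from $\partial\Omega^\ell_t$, positive inside.

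\begin{theorem}[Law of motion]\label{t:main}
Let $\alpha:=1/((2n+4)(2n+12))$. Given $\Omega$, $t_*$, $m\ge1$ and $c_0\in(0,1]$, there are $C,\e_0,\ell_0>0$ with the following property. Let $\e\le\e_0$ and $\ell=\delta/\e\le\ell_0$, and let $u$ be a solution such that
\[
\pm u(x,0)\ge c_0\min\{|\rho(x,0)|,1\}\quad\text{whenever }\pm\rho(x,0)>0 .
\]
Then
\[
|u(x,t)-\sign\rho(x,t)|\le\e^{3/2}\quad\text{if }\e^{3/2}\le t\le t_*\text{ and }|\rho(x,t)|\ge C(\e^\alpha+\ell^{2m}).
\]
\end{theorem}

\begin{corollary}\label{c:main}
$(i)$ {\rm(Optimal error)} In the setting of Theorem \ref{t:main}, the transition layer lies within distance $C(\e^\alpha+\ell^2)$ of the mean curvature flow of $\partial\Omega$. If $\Omega$ is the unit ball, there are $t,c>0$ such that, for small $\ell$ and $\e^\alpha\le c\ell^2$, the function $u(\cdot,t)$ is positive at a site at distance at least $c\ell^2$ from the shrinking ball.

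$(ii)$ {\rm(Subcritical regime)} Let $\delta/\e\to0$, let $g\colon\R^n\to[-1,1]$ be continuous with $\Gamma_0=\{g=0\}$ compact, and let $u_\e$ be the solution with datum $g$. Then every $(x,t)$ with $t>0$ outside the level-set flow of $\Gamma_0$ has a neighbourhood in which $u_\e$ converges uniformly to $1$ or to $-1$.
\end{corollary}

Let $\chi_R$ be equal to $1$ in $B_R$ and to $-1$ elsewhere.

\begin{theorem}[Necessity of $\delta\ll\e$]\label{t:nec}
Let $\delta=\delta(\e)$ be continuous, with $\delta\to0$ and $\delta/\e\to\ell_*\in(0,+\infty]$. Then for some $R>0$ the solutions with datum $\chi_R$ do not converge to $\sign(R^2-|x|^2-2(n-1)t)$ locally uniformly in the set where $t>0$ and this sign is not zero.
\end{theorem}

We shall use two elementary estimates, of the kind familiar from \cite{Chen}.

\begin{lemma}\label{l:elem}
Let $u$ be a solution, $x_0$ a site, $0<a\le1$ and $R\ge2\delta$.

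$(i)$ If $u\le-a$ in $B_R(x_0)\times[t_1,t]$, then
\[
1+u(x_0,t)\le e^{-2a(t-t_1)/\e^2}\sup_{B_R(x_0)}\big(1+u(\cdot,t_1)\big)+\frac{4n\e^2}{aR^2}.
\]

$(ii)$ If $\e$ is small, $\delta\le\e$, $a,R\ge\e^{1/8}$, and $u(\cdot,0)\le-a$ in $B_R(x_0)$, then $u(x_0,\e^{3/2})\le-1+\frac12\e^{3/2}$.
\end{lemma}

\begin{proof}
Let $x_0=0$. In $(i)$ the function $v=1+u\le1$ satisfies $\partial_tv\le\Delta_\delta v-2a\e^{-2}v$. We compare it in $B_{R/2}$ with
\[
e^{-2a(t-t_1)/\e^2}\sup_{B_R}v(\cdot,t_1)+4R^{-2}(|x|^2+n\e^2/a).
\]
For $(ii)$, note that $W''\ge-2$ and $W'(-a)\ge0$. Hence
\[
-a+4\exp\Big(\frac{4t}{\e^2}-\frac R{\sqrt n\,\e}\Big)\sum_k\cosh\frac{x_k}\e
\]
is a supersolution, and it is at least $1$ outside $B_R$. So $u\le-a/2$ in $B_{R/(2\sqrt n)}\times[0,\e^{3/2}]$, and $(i)$ applies.
\end{proof}

\section{Planar profiles and the law of motion}\label{s:profiles}

Fix an integer $N\ge2$. Constants may depend on $N$, and $\ell$ is small in terms of $N$. For $\frac12\le|p|\le2$ and a function $q$ of one variable, set
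\[
D_kq:=\frac{q(\cdot+\ell p_k)-q}\ell,\qquad D_k^*q:=\frac{q(\cdot-\ell p_k)-q}\ell,\qquad L_p:=-\sum_kD_k^*D_k .
\]
If $L_pq=W'(q)$, then $q(p\cdot x/\e)$ is a stationary solution of \eqref{AC}. Define $\lambda(p)>0$ by
\[
\sum_k\sinh^2(\ell\lambda(p)p_k)=\ell^2 .
\]
The function $\lambda$ is smooth in $(p,\ell^2)$ and homogeneous of degree $-1$, and $1-C\ell^2\le\lambda(p)|p|\le1$. We call $p$ \emph{normalised} if $\lambda(p)=1$. This means that $L_pe^{\pm2s}=4e^{\pm2s}$.

\begin{lemma}[Approximate profile]\label{l:Q}
There is a function $Q(s,p)=q(\lambda(p)s,p)$ with the following properties.

$(i)$ $q(\cdot,p)=T+\ell^2\sum_{j\ge1}c_jTS^j$, where the sum is finite and the $c_j$ are smooth in $(p,\ell^2)$, and even and homogeneous of degree $0$ in $p$.

$(ii)$ The residual $E:=-L_pQ+W'(Q)$ has the form $E(s,p)=e(\lambda(p)s,p)$. The function $e$ and each of its $p$-derivatives are odd in $s$, holomorphic for $|\operatorname{Im}s|<1$, and bounded there by $C\ell^{2N}\omega^4$.
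\end{lemma}

\begin{proof}
By homogeneity we may take $p$ normalised. With $a_j:=2\sum_kp_k^{2j}/(2j)!$ this reads $\sum_{j\ge1}(4\ell^2)^{j-1}a_j=1$. Taylor's formula then gives
\[
L_p=\partial_s^2+\sum_{j=2}^N\ell^{2j-2}a_j(\partial_s^{2j}-4^{j-1}\partial_s^2)+\mathcal R,\qquad|\mathcal Rg(s)|\le C\ell^{2N}\|g\|_{C^{2N+2}([s-1,s+1])}.
\]
The remainder $\mathcal R$ annihilates $1$ and $e^{\pm2s}$. Hence $\mathcal Rg=O(\ell^{2N}\omega^4)$ for every polynomial $g$ in $T$, and the same holds for the derivatives of $\mathcal R$ along the set of normalised vectors. The same argument with $N=1$ shows that
\begin{equation}\label{LS}
(L_p-\partial_s^2)S=O(\ell^2\omega^4).
\end{equation}

Let $\mathcal W_i$ be the span of the functions $TS^j$, $j\ge i$. We have
\[
(TS^j)''=4j^2TS^j-(2j+1)(2j+2)TS^{j+1}.
\]
So $\partial_s^{2j}-4^{j-1}\partial_s^2$ maps $\mathcal W_0$ into $\mathcal W_2$, and $\mathcal L_0:=-\partial_s^2+4-6S$ is a bijection from $\mathcal W_1$ onto $\mathcal W_2$. Insert $q=T+\sum_{j=1}^{N-1}\ell^{2j}q_j$, with $q_j\in\mathcal W_1$, into $-(L_p-\mathcal R)q+W'(q)$, and treat the $a_j$ as parameters. All coefficients of the resulting polynomial in $\ell^2$ lie in $\mathcal W_2$. For $1\le j<N$, the coefficient of $\ell^{2j}$ is $\mathcal L_0q_j$ plus a term determined by $q_1,\dots,q_{j-1}$. We choose the $q_j$ successively so that these coefficients vanish. In particular $q_1=4a_2TS$.
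\end{proof}

For real $s$, all derivatives of $Q$ of positive order decay like a power of $|s|$ times $\omega(\lambda(p)s)^2$. Moreover
\begin{equation}\label{f}
Q_s=f(Q,p),\qquad\frac{f(z,p)}{1-z^2}=\frac1{|p|}+O(\ell^2),
\end{equation}
and the quotient is smooth in $(z,p,\ell^2)$ for $z\in[-1,1]$. We define
\[
\sigma(p):=\int_\R\Big(\frac12\sum_k|D_kQ|^2+W(Q)\Big)ds,\qquad M(p):=\int_\R Q_s^2\,ds,\qquad A:=\frac{D^2\sigma}M .
\]
These functions are smooth and even in $p$ and in $\ell$, and $\sigma$ is one-homogeneous. For $j<N$ we let $\sigma_j,M_j$ be the coefficients of $\ell^{2j}$ in the Taylor expansions of $\sigma,M$ on $S^{n-1}$. They do not depend on $N$.

To check \eqref{coeff}, let $|\nu|=1$ and $\Pi:=\sum_k\nu_k^4$. Then $\lambda=1-\ell^2\Pi/6+O(\ell^4)$ and $q=T+\ell^2\Pi\,TS/3+O(\ell^4)$. Since $T$ is a critical point of the continuous energy, up to $O(\ell^4)$ we get
\[
\sigma=\frac43-\frac{\ell^2\Pi}{24}\int(T'')^2,\qquad M=\Big(1-\frac{\ell^2\Pi}6\Big)\Big(\frac43+\frac{2\ell^2\Pi}3\int S\,(TS)'\Big).
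\]
The two integrals are equal to $16/15$ and $8/15$, which gives \eqref{coeff}.

We now bend the profile, as in \cite{BS}. Let $d(x,t)=d_0(x)+Vt$, where $d_0$ is a quadratic polynomial with Hessian $X$ and $|X|\le C$. Let $\Psi(s,p)$ have bounded derivatives up to order three, and set $U=\Psi(d/\e,\nabla d)$. With $s=d/\e$ and $p=\nabla d$ evaluated at $(x,t)$, we have
\[
U(x\pm\delta e_k,t)=\Psi\big(s\pm\ell p_k+\tfrac12\ell\delta X_{kk},\,p\pm\delta Xe_k\big).
\]
We expand around $(s\pm\ell p_k,p)$, and indicate evaluation at this point by the superscript $\pm k$. This gives
\begin{gather}
\partial_tU-\Delta_\delta U=-\e^{-2}L_p\Psi+\e^{-1}(V\Psi_s-B_X\Psi)+O(1),\label{expand}\\
B_X\Psi:=\sum_k\Big(X_{kk}\frac{(\Psi_s)^{+k}+(\Psi_s)^{-k}}2+Xe_k\cdot\frac{(\Psi_p)^{+k}-(\Psi_p)^{-k}}\ell\Big).\notag
\end{gather}

\begin{lemma}[Corrector]\label{l:corr}
We have
\begin{equation}\label{einstein}
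\int_\R Q_s\,B_XQ\,ds=\tr(D^2\sigma(p)X)+O(\ell^{2N}).
\end{equation}
If $|\nu|=1$ and $V_0:=\tr(A(\nu)X)$, there is a function $P(s)$, which is $O(\omega)$ together with each derivative, such that at $p=\nu$
\begin{equation}\label{corr}
(-L_\nu+W''(Q))P+V_0Q_s-B_XQ=O(\ell^{2N}).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q$ is odd,
\[
\partial_{p_k}\sigma=\int E\,Q_{p_k}+\int(Q_s)^{+k}D_kQ=\int E\,Q_{p_k}+\frac1{2\ell}\int Q_s(Q^{+k}-Q^{-k}).
\]
We differentiate again and integrate by parts to obtain
\[
\partial_{p_j}\partial_{p_k}\sigma=\delta_{jk}\int Q_s\frac{(Q_s)^{+k}+(Q_s)^{-k}}2+\int Q_s\frac{(Q_{p_j})^{+k}-(Q_{p_j})^{-k}}\ell+O(\ell^{2N}).
\]
This is \eqref{einstein}.

Let $\mathcal G$ be the space of functions which are $O(\omega)$ together with each derivative. Define $\mathcal T_\ell\colon\mathcal G\times\R\to\mathcal G$ by $\mathcal T_\ell(P,b):=(-L_\nu+W''(Q))P+bQ_s$. The operator $\mathcal T_0(P,b)=\mathcal L_0P+bS$ has the right inverse
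\[
g\mapsto(P,b),\qquad b=\frac{\int gS}{\int S^2},\qquad P(s)=S(s)\int_0^s\frac1{S(s')^2}\Big(\int_{s'}^\infty(g-bS)S\Big)ds' .
\]
Also $\mathcal T_\ell-\mathcal T_0=O(\ell^2)$, with a loss of four derivatives. The first $N$ terms of the Neumann series thus give $\mathcal T_\ell(P,b)=B_XQ+O(\ell^{2N})$. We multiply by $Q_s$ and integrate. Since $(-L_\nu+W''(Q))Q_s=E_s$, \eqref{einstein} yields $b=V_0+O(\ell^{2N})$.
\end{proof}

\section{Exact profiles in Diophantine directions}\label{s:kam}

Let $0<\gamma\le1$. We say that $p$ is \emph{$\gamma$-Diophantine} if
\[
\dist(i,\R p)\ge\gamma|i|^{-n}\qquad\text{for every }i\in\Z^n\setminus\{0\}.
\]
Near such a vector the residual $E$ can be removed.

\begin{prop}\label{p:kam}
Let $p_0$ be $\gamma$-Diophantine with $1\le|p_0|\le\frac32$, and let $\ell^{2N}\le c\gamma^6$, with $c$ small. Then there is a smooth function $\hat Q(s,p)$ such that, for $s\in\R$ and $|p-p_0|\le c$:

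$(a)$ $\hat Q-Q$ and its derivatives up to order three are $O(\gamma^{-6}\ell^{2N})$;

$(b)$ $|L_p\hat Q-W'(\hat Q)|\le C|p-p_0|^3$;

$(c)$ $|\hat Q-\sign s|\le Ce^{-|s|/2}$ and $1+\hat Q\ge ce^{-2|s|}-C|p-p_0|^4$.
\end{prop}

In the next two lemmas $p$ is normalised and $\gamma$-Diophantine, and $L=L_p$. By the symmetries of the lattice we may assume that $p_1=\max_k|p_k|$. The symbol of $D_k$ is $d_k(\xi)=(e^{\mathrm i\ell p_k\xi}-1)/\ell$, and
\begin{equation}\label{symbol}
\mathfrak m(\xi):=\sum_k|d_k(\xi)|^2\ge\frac{16}{\ell^2}\dist\Big(\frac{\ell\xi p}{2\pi},\Z^n\Big)^2\ge c\gamma^2|\xi|^{-2n}\qquad\text{for }|\xi|\ge1 .
\end{equation}
Indeed, the nearest point $i\in\Z^n$ either vanishes or satisfies $1\le|i|\le|\xi|$.

\begin{lemma}\label{l:poinc}
Let $g\colon\R\to\mathbb C$ satisfy $\int g=0$ and $|g^{(j)}|\le\omega^{5/2}$ for $j\le n+2$. If $\omega^2\psi\in L^2(\R)$, then
\[
\Big|\int g\psi\Big|\le C\gamma^{-1}\mathfrak D(\psi)^{1/2},\qquad\text{where }\mathfrak D(\psi):=\sum_k\int\omega^4|D_k\psi|^2 .
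\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to write $g=\sum_kD_k^*g_k$ with $|g_k|\le C\gamma^{-1}\omega^{5/2}$. Let $h:=\ell p_1$ and $\langle g\rangle:=h\sum_{j\in\Z}g(\cdot+jh)$. Poisson's formula gives $\langle g\rangle=\sum\hat g(\xi)e^{\mathrm i\xi s}$, where $\xi$ runs over $(2\pi/h)\Z\setminus\{0\}$ and $|\hat g(\xi)|\le C|\xi|^{-n-2}$. By \eqref{symbol} the $h$-periodic functions
\[
\pi_k(s):=\sum_\xi\hat g(\xi)\frac{d_k(\xi)}{\mathfrak m(\xi)}e^{\mathrm i\xi s}
\]
are bounded by $C\gamma^{-1}$, and $\sum_kD_k^*\pi_k=\langle g\rangle$.

Let $\zeta$ be the convolution of $h^{-1}\mathbf 1_{[0,h]}$ with a fixed mollifier, so that $\langle\zeta\rangle=1$. The function
\[
\tilde g:=g-\sum_kD_k^*(\zeta\pi_k)=g-\zeta\langle g\rangle-\sum_k(D_k^*\zeta)\,\pi_k(\cdot-\ell p_k)
\]
satisfies $\langle\tilde g\rangle=0$ and $|\tilde g|\le C\gamma^{-1}\omega^{5/2}$. Therefore $\tilde g=D_1^*\tilde g_1$, where
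\[
\tilde g_1:=\ell\sum_{j\ge1}\tilde g(\cdot+jh)=-\ell\sum_{j\le0}\tilde g(\cdot+jh).
\]
The first sum gives $|\tilde g_1|\le C\gamma^{-1}\omega^{5/2}$ for $s\ge0$, and the second gives it for $s\le0$.
\end{proof}

We work with holomorphic functions on $\mathbb S_a:=\{|\operatorname{Im}s|<a\}$ which are real on $\R$, and set $\|g\|_{a,b}:=\sup_{\mathbb S_a}\omega^{-b}|g|$. The factorisation \eqref{factor} below is the discrete form of the one used in \cite{Moser,SZ}.

\begin{lemma}[Linearised equation]\label{l:lin}
Let $0<\theta<a\le\frac1{10}$. Let $w$ be even, with $\|w-S\|_{a,2}\le\frac1{10}$ and $\|(4-L)w\|_{a,4}\le100$, and set $\mathcal A:=-L+Lw/w$. For $b\in\{\frac32,3\}$ and every odd $g$ with $\|g\|_{a,b}<\infty$ there is an odd $\phi$ with $\mathcal A\phi=g$ in $\mathbb S_{a-\theta}$ and
\[
\|\phi\|_{a-\theta,\min\{b,2\}}\le C\gamma^{-2}\theta^{-2n-5}\|g\|_{a,b}.
\]
\end{lemma}

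\begin{proof}
Let $\|g\|_{a,b}=1$ and $\Lambda:=\gamma^{-2}\theta^{-2n-5}$.

\smallskip\noindent{\bf Step 1:} a regularised equation. For $\mu>0$ and $\phi=w\psi$ we have
\begin{equation}\label{factor}
w(\mathcal A+\mu)\phi=\sum_kD_k^*\big(w\,w(\cdot+\ell p_k)\,D_k\psi\big)+\mu w^2\psi .
\end{equation}
In $\mathbb S_a$ we have $|\arg w|\le\pi/6$, and $|w|$ is comparable to $\omega^2$. Hence, on every horizontal line,
\begin{equation}\label{coerc}
\mathfrak D(\psi)+\mu\int|\phi|^2\le C\Big|\int w\,\bar\psi\,(\mathcal A+\mu)\phi\Big| .
\end{equation}
Consider the Banach space of odd functions on $\mathbb S_a$ whose $L^2$-norms on horizontal lines are bounded. The operator $\mathcal A$ is bounded on this space, and by \eqref{coerc} $\mathcal A+\mu$ is bounded below by $c\mu$. It is invertible for large $\mu$, and so for every $\mu>0$ by the method of continuity. Let $\phi=w\psi$ solve $(\mathcal A+\mu)\phi=g$. It is bounded on smaller strips. By Montel's theorem it suffices to estimate $\phi$ uniformly in $\mu$.

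\smallskip\noindent{\bf Step 2:} a first pointwise bound. The function $wg$ is odd, so its integral on every horizontal line vanishes. Cauchy's estimates, Lemma \ref{l:poinc} and \eqref{coerc} give $\mathfrak D(\psi)^{1/2}\le C\gamma^{-1}\theta^{-n-2}$ on the two lines bounding $\mathbb S_{a-\theta/2}$. Let $k(z):=e^{-z^2}/z$. Since $\psi(0)=0$, for $s\in\mathbb S_{a-\theta}$ we have
\[
\psi(s)=\frac1{2\pi\mathrm i}\int_{\partial\mathbb S_{a-\theta/2}}\psi(z)\big(k(z-s)-k(z)\big)\,dz .
\]
On each of the two lines the kernel has integral zero. Its derivatives up to order $n+2$ are bounded by $C\theta^{-n-3}\omega(s)^{-5/2}\omega(z)^{5/2}$. Lemma \ref{l:poinc} now gives $|\psi|\le C\Lambda\omega^{-5/2}$, that is, $|\phi|\le C\Lambda\omega^{-1/2}$ in $\mathbb S_{a-\theta}$.

\smallskip\noindent{\bf Step 3:} decay. We write the equation as
\begin{equation}\label{boot}
(4+\mu-L)\phi=g+\frac{(4-L)w}w\,\phi,
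\end{equation}
where the quotient is $O(\omega^2)$. On bounded functions on a horizontal line, $(4+\mu-L)^{-1}$ is the convolution with a positive measure. From $(\omega^j)''=j^2\omega^j-j(j+1)\omega^{j+2}$ and \eqref{LS} we get, for small $\ell$,
\[
(4-L)\omega^{3/2}\ge\omega^{3/2},\qquad(4-L)(3\omega^2-\omega^3)\ge\omega^3 .
\]
By Step 2 the right-hand side of \eqref{boot} is $O(\Lambda\omega^{3/2})$, so $|\phi|\le C\Lambda\omega^{3/2}$. If $b=3$, the right-hand side is then $O(\Lambda\omega^3)$, and so $|\phi|\le C\Lambda\omega^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kam}]
We multiply $s$ and $p$ by $\lambda(p_0)\in[\frac12,1]$. This leaves $Q$ unchanged and makes $p_0$ normalised. Let $L=L_{p_0}$.

\smallskip\noindent{\bf Step 1:} the profile at $p_0$. Set $a_j:=(1+2^{-j})/20$, $\theta_j:=(a_j-a_{j+1})/3$ and $q^0:=Q(\cdot,p_0)$. Given an odd function $q^j$, let
\[
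w_j:=(q^j)',\qquad F_j:=-Lq^j+W'(q^j),\qquad\epsilon_j:=\|F_j\|_{a_j,4}.
\]
Thus $\epsilon_0\le C\ell^{2N}$. Differentiating $F_j$, we find
\[
W''(q^j)=\frac{Lw_j+F_j'}{w_j},\qquad(4-L)w_j=6\big(1-(q^j)^2\big)w_j+F_j' .
\]
Suppose that
\begin{equation}\label{ind}
\|q^j-T\|_{a_j,2}+\|w_j-S\|_{a_j,2}+\theta_j^{-1}\epsilon_j\le\tfrac1{10}.
\end{equation}
Then Lemma \ref{l:lin} applies to $w_j$ in $\mathbb S_{a_j-\theta_j}$. It gives a solution of $(-L+Lw_j/w_j)\phi_j=-F_j$ with $\|\phi_j\|_{a_j-2\theta_j,2}\le C\gamma^{-2}\theta_j^{-2n-5}\epsilon_j$. For $q^{j+1}:=q^j+\phi_j$ we get
\[
F_{j+1}=\frac{F_j'}{w_j}\phi_j+6q^j\phi_j^2+2\phi_j^3 .
\]
As long as $|\phi_j|\le1$, this implies $\epsilon_{j+1}\le C\gamma^{-4}\theta_j^{-4n-10}\epsilon_j^2$. Since $\gamma^{-4}\epsilon_0$ is small, it follows by induction that $\epsilon_j\le2^{-(4n+11)j}\epsilon_0$, that $|\phi_j|\le1$, and that \eqref{ind} holds for every $j$. The $q^j$ therefore converge to an odd function $q^\infty=Q(\cdot,p_0)+R_0$ with
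\[
Lq^\infty=W'(q^\infty),\qquad\|R_0\|_{1/20,2}\le C\gamma^{-2}\ell^{2N}.
\]
Lemma \ref{l:lin} applies to $w=(q^\infty)'$, and for this choice $\mathcal A=-L+W''(q^\infty)$.

\smallskip\noindent{\bf Step 2:} nearby directions. We look for $\hat Q=Q+R$ with $R=R_0+R_1+R_2$, where $R_j$ is a homogeneous polynomial of degree $j$ in $p-p_0$ whose coefficients are odd functions of $s$. We have
\[
-L_p\hat Q+W'(\hat Q)=E-L_pR+W'(Q+R)-W'(Q).
\]
For $j=1,2$, the term of degree $j$ in the Taylor expansion at $p_0$ has the form $\mathcal AR_j-g_j$. Here $g_j$ is odd. It consists of a $p$-derivative of $E$ and of terms containing at least one $R_i$ with $i<j$. The operator $L_p$ and its $p$-derivatives up to order three are bounded, uniformly in $\ell$, by the first three $s$-derivatives on $[s-1,s+1]$. We apply Lemma \ref{l:lin} twice, with $b=\frac32$ and on fixed smaller strips. This solves $\mathcal AR_j=g_j$ with coefficients that are $O(\gamma^{-2-2j}\ell^{2N}\omega^{3/2})$.

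Now $(a)$ follows from Cauchy's estimates, and $(b)$ from Taylor's formula. Finally, $\hat Q=q^\infty+O(|p-p_0|\omega^{3/2})$ and $1+q^\infty\ge c\omega^2$ on $\R$. Young's inequality gives $(c)$, after we return to the original variables.
\end{proof}

\section{Local barriers}\label{s:barriers}

We show that the discrete interface cannot overtake a paraboloid which moves strictly faster than \eqref{i:law} prescribes. Fix $K\ge1$; constants may now depend on $K$. Let $\eta>0$ be small in terms of $n,N,K$, and assume that
\begin{equation}\label{scales}
r:=\eta^{2n+4},\qquad\e+\ell^{2N}\le r^{2n+12}.
\end{equation}
Let $x_0$ be a site, and let $y=(y',y_n)$ be the coordinates of $x-x_0$ in an orthonormal basis $(\tau_1,\dots,\tau_{n-1},\nu)$. Set
\[
d(x,t):=y_n+\frac12\sum_{j<n}\kappa_jy_j^2+Vt,\qquad X:=D^2d,\qquad V_0:=\tr(A(\nu)X),
\]
where $|\kappa_j|,|V|\le K$.

\begin{prop}\label{p:local}
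Assume that $V\ge V_0+\eta$. Let $t_1\in[-r^2,0]$, and let $u$ be a solution on $[t_1,0]$ such that

$(i)$ $u\le-1+\e^{3/2}$ at the points of $B_{3r}(x_0)\times[t_1,0]$ where $d\le\eta(|y'|^2+|t|)-\eta^2r^2$;

$(ii)$ either $t_1=-r^2$, or $u(\cdot,t_1)\le-1+\frac12\e^{3/2}$ in $B_{3r}(x_0)$.

\noindent Then $u(x_0,0)\le-1+\frac34\e^{3/2}$.
\end{prop}

By Lemma \ref{l:elem}$(i)$, \eqref{scales} and assumption $(ii)$, it is enough to prove that
\begin{equation}\label{goal}
u\le-\tfrac12\qquad\text{in }B_{r^3}(x_0)\times[\max\{t_1,-r^3\},0].
\end{equation}
Let $\DD$ be the set of sites with $|y'|<2r$ and $|y_n|<4Kr^2$, and let $\partial\DD$ be the set of their neighbours outside $\DD$. Let $\Xi$ be the set of $\xi\in\delta\Z^n$ with $|\xi\cdot\nu|\le\eta^2r^2$ and $|\xi-(\xi\cdot\nu)\nu|\le\eta^2r$. Set $\hat d:=d-\eta r^2/2$. For $\xi\in\Xi$ and $(x,t)$ in the parabolic boundary $(\partial\DD\times[t_1,0])\cup(\DD\times\{t_1\})$ we have
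\begin{equation}\label{bdry}
u(x+\xi,t)\le-1+\e^{3/2}\qquad\text{or}\qquad\hat d(x,t)\ge\eta r^2/4 .
\end{equation}
Indeed, suppose that the first alternative fails. By $(ii)$, the point $(x+\xi,t)$ satisfies $|y'|\ge r$, or $t=-r^2$, or else $|y'|<r$ and $|y_n|\ge2Kr^2$. In the last case $|d|\ge r^2/2$ there. In all cases $(i)$ gives $d(x+\xi,t)\ge(\eta-\eta^2)r^2$, and translation by $\xi$ changes $d$ by $O(\eta^2r^2)$.

\subsection{Proof of \eqref{goal} when some $\kappa_j\le0$}
Say $\kappa_1\le0$, and let $\gamma:=r^2$ and $\vartheta:=\e^{2/5}$. The barrier will be a minimum of pieces of width $\vartheta$.

\smallskip\noindent{\bf Step 1:} Diophantine slopes. Let $p=\sum_{j<n}\beta_j\tau_j+\nu$ with $|p|\le2$, and suppose that $\dist(i,\R p)<\gamma|i|^{-n}$ for some $i\in\Z^n\setminus\{0\}$. Then $|i\cdot\nu|\ge|i|/4$. Since $\tau_1-\beta_1\nu$ is orthogonal to $p$, we obtain
\[
\Big|\beta_1-\frac{i\cdot\tau_1}{i\cdot\nu}\Big|<8\gamma|i|^{-n-1}.
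\]
Hence there is a closed set $\mathcal B\subset\R$ with $|\R\setminus\mathcal B|\le C\gamma$ such that $p$ is $\gamma$-Diophantine whenever $\beta_1\in\mathcal B$.

For $|a_1|\le3r$ let $\beta(a_1)$ be the least $\beta$ such that $|\mathcal B\cap[-1,\beta]|=1+\kappa_1a_1$. Then $\beta(a_1)\in\mathcal B$, and
\[
g(a_1):=\beta(a_1)-\kappa_1a_1=\big|[-1,\beta(a_1)]\setminus\mathcal B\big|\in[0,C\gamma].
\]
Since $\kappa_1\le0$, the function $g$ is nonincreasing, so $G(y_1):=\int_0^{y_1}g$ is concave. For $a\in\e\Z^{n-1}$ with $|a|\le3r$, and for $|y'-a|\le2\vartheta$, set
\[
d_a:=\hat d+G(a_1)+g(a_1)(y_1-a_1)+\eta^2|y'-a|^2 .
\]
The value $p_a$ of $\nabla d_a$ at $y'=a$ is $\gamma$-Diophantine. In $\DD\cup\partial\DD$ we have $|d_a-\hat d|\le Cr^3$ and
\begin{equation}\label{sep}
\eta^2|y'-a|^2\le d_a-\hat d-G(y_1)\le C|y'-a| .
\end{equation}

\smallskip\noindent{\bf Step 2:} the pieces. Let $\hat Q_a$ be given by Proposition \ref{p:kam} with $p_0=p_a$, and $P$ by Lemma \ref{l:corr}. For $|y'-a|\le2\vartheta$ define
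\[
U_a:=\hat Q_a(d_a/\e,\nabla d_a)+\e P(d_a/\e)+\frac{\e\eta}{12}+\vartheta|y'-a|^2 .
\]
We apply \eqref{expand} to $\Psi=\hat Q_a+\e P$. By Proposition \ref{p:kam}$(b)$, and since $\vartheta^3=\e^{6/5}$,
\[
\e\,\PP U_a=(-L_p+W''(\hat Q_a))P+V\partial_s\hat Q_a-B_{D^2d_a}\hat Q_a+\frac\eta{12}W''(\hat Q_a)+O(\e^{1/5}).
\]
Here $p=\nu+O(r)$ and $D^2d_a=X+O(\eta^2)$, while $\hat Q_a-Q=O(r^{2n})$ in $C^3$. Using \eqref{corr}, and then $Q_s\ge\frac12(1-Q^2)$, we get
\begin{equation}\label{strict}
\e\,\PP U_a=(V-V_0)Q_s+\frac\eta{12}\big(4-6(1-Q^2)\big)+O(\eta^2)\ge\frac\eta3-C\eta^2>0,
\end{equation}
where $Q$ is evaluated at $(d_a/\e,\nu)$. Proposition \ref{p:kam}$(c)$ and $|P|\le C\omega$ also give
\begin{align}
U_a&\ge-1+\tfrac1{12}\e\eta+\vartheta|y'-a|^2-C\e^{8/5}&&\text{everywhere},\label{t1}\\
U_a&\le-1+\tfrac1{12}\e\eta+\vartheta|y'-a|^2+C\e^2&&\text{if }d_a\le-4\e|\log\e|,\label{t2}\\
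U_a&>1&&\text{if }d_a\ge4\e|\log\e| .\label{t3}
\end{align}

\smallskip\noindent{\bf Step 3:} comparison. Let $U:=\min\{U_a:|y'-a|\le2\vartheta\}$. By \eqref{bdry} with $\xi=0$, \eqref{t1} and \eqref{t3}, we have $u<U$ on the parabolic boundary. Suppose that $u=U=U_a$ at some $x\in\DD$, at a first time $t\le0$.

If $|y'-a|\le\vartheta$, then $u\le U_a$ at $x$ and at its neighbours up to time $t$. Hence $\PP U_a\le\PP u=0$ at $(x,t)$, which contradicts \eqref{strict}.

If $|y'-a|>\vartheta$, choose $a'\in\e\Z^{n-1}$ with $|y'-a'|\le\sqrt n\,\e$. Since $U_a=u\le1$, \eqref{t3}, \eqref{sep} and \eqref{scales} give
\[
d_{a'}\le4\e|\log\e|-\eta^2\e^{4/5}+C\e\le-4\e|\log\e| .
\]
By \eqref{t1} and \eqref{t2} we then have $U_a-U_{a'}\ge\e^{6/5}-C\e^{8/5}>0$, which contradicts $U=U_a$.

Thus $u<U$ in $\DD\times[t_1,0]$. On the set in \eqref{goal} we have $d_a\le-\eta r^2/4$, so \eqref{goal} follows from \eqref{t2}.\qed

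\subsection{Proof of \eqref{goal} when all $\kappa_j>0$}
On $\nu^\perp$ we have $A(\nu)=\mathrm{Id}+O(\ell^2)$, so now $V_0\ge0$ and $V>0$. At each site the function
\[
U:=Q(\hat d/\e,\nabla d)
\]
increases from $-1$ to $1$ as $t$ runs over $\R$. It need not be a supersolution. We construct a supersolution, and show by an energy estimate that it stays close to $U$. We write $f:=f(\cdot,\nu)$ for the function in \eqref{f}, and $M:=M(\nu)=\int_{-1}^1f$. By \eqref{scales}, $\e^{1/2}+\ell^{2N}\le2r^{n+6}$.

\smallskip\noindent{\bf Step 1:} a monotone supersolution. On the time interval $[-r^2,r^2]$ let $v$ solve
\[
\PP v=6\e^{-1/2}(1-v^2)+\Lambda(U-v)_+\ \text{ in }\DD,\qquad v=U\ \text{ on }\partial\DD,
\]
with $v=\max\{U-\e^2,-1\}$ in $\DD$ at $t=-r^2$. We take $\Lambda=\Lambda(\e,\delta)$ so large that $\partial_tv\ge0$ at the initial time. By comparison, $|v|\le1$ and $v$ is nondecreasing in $t$.

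For small $b>0$ we have $W'(v+b)\ge W'(v)-6b(1-v^2)$. Hence $\PP(v+\e^{3/2})\ge0$. By \eqref{bdry} and assumption $(ii)$,
\begin{equation}\label{uv}
u(\cdot+\xi,\cdot)\le v+\e^{3/2}\qquad\text{in }\DD\times[t_1,0],\text{ for every }\xi\in\Xi .
\end{equation}

Below, $\sum_{(x,x')}$ runs over the bonds meeting $\DD$, and $\sum_x$ over $\DD$. Set
\[
\EE(w):=\sum_{(x,x')}\frac{\e\delta^{n-2}}2\big(w(x)-w(x')\big)^2+\sum_x\frac{\delta^n}\e W(w(x)).
\]
The derivative of $\EE$ with respect to $w(x)$ is $\e\delta^n(-\Delta_\delta w+\e^{-2}W'(w))(x)$. Since $\delta\le\e$, at every time
\begin{equation}\label{layer}
\sum_{\DD\cup\partial\DD}\frac{\delta^n}\e e^{-|\hat d|/\e}\le Cr^{n-1},\qquad\text{and hence}\qquad\EE(U)\le Cr^{n-1}.
\end{equation}
For $-r^2\le t\le\tau\le r^2$ let
\[
w_{t,\tau}:=\max\{v(t),U(\tau)\}.
\]
This function equals $U(\tau)$ on $\partial\DD$, and also for $t=-r^2$. At a site where $v(t)>U(\tau)$, the term $\Lambda(U-v)_+$ vanishes and $\Delta_\delta w_{t,\tau}\ge\Delta_\delta v(t)$. As $\partial_tv\ge0$, differentiating $\EE(w_{t,\tau})$ in $t$ gives
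\begin{equation}\label{edi}
\EE(w_{t,\tau})+\int_{-r^2}^t\sum_x\e\delta^n|\partial_{t'}w_{t',\tau}|^2\,dt'\le\EE(U(\tau))+C\e^{1/2}.
\end{equation}
We denote by $\mathcal J(\tau)$ the integral in \eqref{edi} for $t=\tau$, and we set
\[
\VV(\tau):=\frac12\sum_x\delta^n\big(v(\tau)-U(\tau)\big)_+\le Cr^{n+1}.
\]
By \eqref{layer} and \eqref{edi}, $\sum_x\delta^n(1-w^2)\le C\e^{1/2}$ for $w=U(\tau)$ and $w=w_{\tau,\tau}$. For bounded $\Phi$ we have $\int_{-1}^z\Phi=\frac{1+z}2\int_{-1}^1\Phi+O(1-z^2)$. Therefore, if $\Phi_x$ are uniformly bounded functions with $\int_{-1}^1\Phi_x=b+O(r)$, then
\begin{equation}\label{vol}
\sum_x\delta^n\int_{U(x,\tau)}^{w_{\tau,\tau}(x)}\Phi_x(z)\,dz=b\,\VV(\tau)+O(r^{n+2}).
\end{equation}

\smallskip\noindent{\bf Step 2:} a lattice Modica--Mortola identity. We calibrate $\EE$ by a monotone family of functions; for nonlocal energies this device appears in \cite{CEF}. Let $Z(x,t)$ increase continuously and strictly from $-1$ to $1$ at each site. For a bond $(x,x')$ let $Y$ be the homeomorphism of $[-1,1]$ with $Y(Z(x,t))=Z(x',t)$, and set
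\[
\mathcal Y(z,z'):=\int_{Y(z)}^{z'}(Y^{-1}(\zeta)-z)\,d\zeta\ge0,\qquad\XX_Z(w):=\sum_{(x,x')}\e\delta^{n-2}\mathcal Y(w(x),w(x')).
\]
The partial derivatives of $\frac12(z-z')^2-\mathcal Y(z,z')$ are $z-Y(z)$ and $z'-Y^{-1}(z')$. So $\EE-\XX_Z$ is a sum of functions of single sites, and for $w=w_{t,\tau}$
\begin{equation}\label{calib}
(\EE-\XX_Z)(w)=(\EE-\XX_Z)(U(\tau))+\sum_x\delta^n\int_{U(x,\tau)}^{w(x)}\Phi^Z_x(z)\,dz .
\end{equation}
Here $\Phi_x^Z(z)$ is the value of $\e(-\Delta_\delta Z+\e^{-2}W'(Z))$ at $x$, at the time when $Z(x,\cdot)=z$.

Take $Z=U$, so that $\XX_U(U(\tau))=0$. By \eqref{expand}, $\Phi_x^U=\e^{-1}E-B_XQ+O(\e)$. As a function of $z=Q$, the residual $E$ is odd and $O(\ell^{2N}W(z))$. Its integral from $-1$ to $z$ is therefore $O(\ell^{2N}W(z))$ as well. The term $\e^{-1}E$ thus contributes to \eqref{calib} at most
\begin{equation}\label{small}
C\ell^{2N}\big(\EE(w)+\EE(U(\tau))\big)\le C\ell^{2N}r^{n-1}.
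\end{equation}
This is the point where the factor $1/\e$ disappears. The other terms of $\Phi^U_x$ are bounded, and by \eqref{einstein} their integral over $[-1,1]$ is $-MV_0+O(r)$. Combining \eqref{edi}, \eqref{vol} and \eqref{calib}, we obtain
\begin{equation}\label{upper}
\mathcal J(\tau)\le MV_0\,\VV(\tau)+Cr^{n+2}.
\end{equation}

\smallskip\noindent{\bf Step 3:} the friction of $w=w_{t,\tau}$. We claim that
\begin{equation}\label{fric}
\Big|\sum_x\frac{\delta^n}\e\big(f(w)^2-f(U(\tau))^2\big)\Big|\le Cr^n .
\end{equation}
Take $Z=Q(\nu\cdot x/\e+t,\nu)$, so that $\Phi_x^Z=\e^{-1}E$. For a bond in the direction $e_k$, the map $Y$ is the flow of the vector field $\nu_kf$ at time $\ell$. Hence $\frac12\le Y'\le2$, and $\mathcal Y(z,z')$ is comparable to $(z'-Y(z))^2$.

Let $p=\nabla d(x)=\nu+O(r)$. Up to $O(\delta e^{-|\hat d|/\e})$, the value $U(x+\delta e_k,\tau)$ is obtained from $U(x,\tau)$ by the flow of $p_kf(\cdot,p)$ at time $\ell$. Therefore
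\[
|U(x+\delta e_k,\tau)-Y(U(x,\tau))|\le C\ell r\,e^{-|\hat d|/\e},
\]
and $\XX_Z(U(\tau))\le Cr^{n+1}$ by \eqref{layer}. Then \eqref{calib}, \eqref{small} and \eqref{edi} give $\XX_Z(w)\le Cr^{n+1}$ too.

Fix $k$ with $|\nu_k|\ge n^{-1/2}$, and let $h:=\ell\nu_k$. Let $F_0$ be a primitive of $f$, let $b_j$ be the Taylor coefficients of $x/(e^x-1)$, and set $F:=\sum_{j=0}^{2N}b_jh^j(f\partial_z)^jF_0$. For $j\ge1$ the function $(f\partial_z)^jF_0$ is $f^2$ times a smooth function. So $|F'|\le C(1-z^2)$, and Taylor's formula along the flow gives
\[
\frac{F(Y(z))-F(z)}h=f(z)^2+O(\ell^{2N}W(z)).
\]
Consequently, for $z,z'\in[-1,1]$,
\[
\Big|f(z)^2-\frac{F(z')-F(z)}h\Big|\le C\ell^{2N}W(z)+\frac C\ell|z'-Y(z)|\big(1-z^2+|z'-Y(z)|\big).
\]
We multiply by $\delta^n/\e$ and sum over the bonds in the direction $e_k$ which meet $\DD$, once for $w$ and once for $U(\tau)$. The differences of $F$ telescope, and the two sums agree because $w=U(\tau)$ on $\partial\DD$. Since $\delta^n\e^{-1}\ell^{-2}=\e\delta^{n-2}$, the Cauchy--Schwarz inequality bounds the errors by
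\[
C\big(\ell^{2N}r^{n-1}+(r^{n-1}\XX_Z)^{1/2}+\XX_Z\big)\le Cr^n .
\]
This proves \eqref{fric}.

\smallskip\noindent{\bf Step 4:} a lower bound for the dissipation. As in \cite{SS}, we bound the dissipation from below by the motion of the interface. Let $\mathbf 1_{t,\tau}$ be the indicator function of $\{v(t)>U(\tau)\}$. For a.e.\ $t$,
\[
\e|\partial_tw_{t,\tau}|^2\ge2Vf(w_{t,\tau})\,\partial_tw_{t,\tau}-V^2\e^{-1}f(w_{t,\tau})^2\,\mathbf 1_{t,\tau}.
\]
We sum over $x$ and integrate in $t$, using \eqref{vol} for the first term and \eqref{fric} for the second. This gives
\begin{equation}\label{lower}
\mathcal J(\tau)\ge2MV\,\VV(\tau)-\int_{-r^2}^\tau\sum_x\frac{\delta^nV^2}\e f(U(\tau))^2\,\mathbf 1_{t,\tau}\,dt-Cr^{n+2}.
\end{equation}
By \eqref{f}, $V\e^{-1}f(U)\le(1+Cr)\partial_tU$. For fixed $t$, the change of variable $z=U(x,\tau)$ and \eqref{vol} yield
\[
\int_t^{r^2}\sum_x\frac{\delta^nV^2}\e f(U(\tau))^2\,\mathbf 1_{t,\tau}\,d\tau\le(1+Cr)V\sum_x\delta^n\int_{U(x,t)}^{w_{t,t}(x)}f\le MV\,\VV(t)+Cr^{n+2}.
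\]
We now integrate \eqref{lower} over $\tau\in[-r^2,r^2]$ and find $\int\mathcal J\ge MV\int\VV-Cr^{n+4}$. In view of \eqref{upper} and $V-V_0\ge\eta$,
\begin{equation}\label{L1}
\int_{-r^2}^{r^2}\VV(\tau)\,d\tau\le C\eta^{-1}r^{n+4}.
\end{equation}

\smallskip\noindent{\bf Step 5:} conclusion. Let $(x,t)$ belong to the set in \eqref{goal}, and let $\xi\in\Xi$ and $\tau\in[0,\eta^2r^2]$. Then $\hat d(x-\xi,\tau)\le-\eta r^2/4$, so $U(x-\xi,\tau)\le-1+\e$. By \eqref{uv} and the monotonicity of $v$,
\[
u(x,t)\le v(x-\xi,\tau)+\e^{3/2}\le-1+2\e+(v-U)_+(x-\xi,\tau).
\]
We average over $\xi$ and $\tau$. Since $\delta^n\#\Xi\ge c\eta^{2n}r^{n+1}$, \eqref{L1} gives
\[
u(x,t)\le-1+2\e+Cr\eta^{-2n-3}=-1+2\e+C\eta\le-\tfrac12 .
\]
This proves \eqref{goal}, and with it Proposition \ref{p:local}.\qed

\section{Proof of the convergence results in the critical and subcritical regimes}\label{s:conv}

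\begin{proof}[Proof of Theorem \ref{t:main}]
Take $N:=m/\alpha$ and $\eta:=\e^\alpha+\ell^{2m}$, so that \eqref{scales} holds. The function $\rho$ is Lipschitz, and it is smooth in a fixed neighbourhood of the front, with bounds independent of $\ell$. In this neighbourhood \eqref{law} and the definition of $\sigma_j,M_j$ give
\[
\big|\partial_t\rho-\tr(A(\nabla\rho)D^2\rho)\big|\le C(|\rho|+\ell^{2m}).
\]
Let $\varphi:=\rho+4\eta e^{\Lambda t}$. If the constant $\Lambda$ is large and then $\eta$ is small, we have
\begin{equation}\label{super}
\partial_t\varphi\ge\tr(A(\nabla\varphi)D^2\varphi)+(4n+2)\eta\qquad\text{where }|\varphi|\le r .
\end{equation}
We prove that
\begin{equation}\label{claim}
u\le-1+\e^{3/2}\qquad\text{in }\{\varphi<0\}
\end{equation}
for times between $t_\e:=\e^{3/2}$ and $t_*$. The same argument applies to $-u$ and $-\rho$, and the theorem follows.

By Lemma \ref{l:elem}$(ii)$,
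\begin{equation}\label{start}
u(\cdot,t_\e)\le-1+\tfrac12\e^{3/2}\qquad\text{where }\rho(\cdot,0)\le-2\eta .
\end{equation}
In particular \eqref{claim} holds at $t_\e$. Let $t_0$ be the largest time up to which it holds, and suppose that $t_0<t_*$. The derivative $\partial_tu$ is bounded, and only finitely many sites have $\varphi(\cdot,t_0)>0$. We therefore reach a contradiction if we show that $u(x_0,t_0)\le-1+\frac34\e^{3/2}$ at every site with $\varphi(x_0,t_0)\le0$.

We move the origin of time to $t_0$ and set $t_1:=\max\{t_\e-t_0,-r^2\}$. Assumption $(ii)$ of Proposition \ref{p:local} follows from \eqref{start}. If $\varphi(x_0,0)\le-r$, then \eqref{goal} is contained in \eqref{claim}, and we are done.

Otherwise let $\nu:=\nabla\varphi(x_0,0)$. Then $|\nu|=1$ and $D^2\varphi(x_0,0)\nu=0$. Let $\tau_1,\dots,\tau_{n-1}$ be orthonormal eigenvectors of this Hessian in $\nu^\perp$, with eigenvalues $\kappa_j^0$. Set $\kappa_j:=\kappa_j^0+2\eta$ and $V:=\partial_t\varphi(x_0,0)-\eta$. These numbers are bounded by a fixed $K$, and $V\ge V_0+\eta$ by \eqref{super}. Taylor's formula gives
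\[
\varphi\le d-\eta(|y'|^2+|t|)+Cr^3\qquad\text{in }B_{3r}(x_0)\times[t_1,0].
\]
Since $Cr^3<\eta^2r^2$, assumption $(i)$ follows from \eqref{claim}. Proposition \ref{p:local} gives the required bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
The first assertion in $(i)$ is Theorem \ref{t:main} with $m=1$. For the unit ball and $m=2$, the surface $\partial\Omega^\ell_t$ is a radial graph with radius
\[
\sqrt{1-2(n-1)t}+\ell^2h(\nu,t)+O(\ell^4),\qquad\nu\in S^{n-1}.
\]
Here $h(\cdot,0)=0$ and, by \eqref{i:law2}, $\partial_th(\nu,0)=\frac25(1-\sum_k\nu_k^4)$. So $h(\cdot,t)$ is positive somewhere for small $t>0$. The second assertion now follows from Theorem \ref{t:main} with $m=2$.

For $(ii)$ we use Ilmanen's characterisation \cite[\S10]{Ilm}. The level-set flow of $\Gamma_0$ contains every closed set $\mathcal Z\subset\R^n\times[0,+\infty)$ with initial slice $\Gamma_0$ which has the following property: a smooth compact mean curvature flow $(\Sigma_t)_{a\le t\le b}$ that is disjoint from $\mathcal Z$ at time $a$ remains disjoint from it.

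Let $\mathcal Z$ consist of $\Gamma_0\times\{0\}$ and of the points with $t>0$ at which the conclusion of $(ii)$ fails. Suppose that $\pm u_\e(\cdot,a)\ge c_0$ in a smooth bounded set $\Omega$ for all small $\e$. We compare $\pm u_\e$ with the solution whose datum is $c_0$ in $\Omega$ and $-1$ outside. By Theorem \ref{t:main} with $m=1$, the set $\mathcal Z$ does not meet the evolution of $\Omega$ as long as this is smooth. Taking for $\Omega$ small balls at time $0$, we see that $\mathcal Z$ is closed. Taking thin tubular neighbourhoods of the components of $\Sigma_a$, we see that $\mathcal Z$ has the above property.
\end{proof}

\section{Necessity of the mesh condition}\label{s:nec}

In the critical regime we define the energy of a sphere by an asymptotic minimum problem, in the spirit of \cite{BY,BBZ}. It is strictly smaller than the continuous one, and we show that it cannot pay for the dissipation of mean curvature flow. The main step is a semiconcavity estimate. It is a dynamic counterpart of the bound of $D^2\sigma$ by the friction obtained for laminar media in \cite{Morfe}.

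\begin{proof}[Proof of Theorem \ref{t:nec}]
If $\delta^2>4n\e^2$, then $\pm\partial_tu\ge\frac34\e^{-2}-3n\delta^{-2}>0$ wherever $u=\pm\frac12$. For the datum $\chi_R$ no site then changes sign. This settles the case $\ell_*=+\infty$.

Let $\ell_*<+\infty$. Denote by $\EE_\e(w,G)$ the energy $\EE$ of Section \ref{s:barriers}, with the sums taken over the bonds and sites contained in the set $G$. Let $\Sigma$ be the infimum of $\liminf_j\EE_{\e_j}(w_j,\R^n)$ over all sequences $\e_j\to0$ and $w_j\colon\delta(\e_j)\Z^n\to[-1,1]$ such that $w_j=\chi_1$ outside an $o(1)$-neighbourhood of $\partial B_1$. By a diagonal argument the infimum is attained.

\smallskip\noindent{\bf Step 1:} the energy of spheres. Let $G$ be an open annulus containing $\partial B_R$. Let $|w_j|\le1$ and $\sum_G\delta_j^n|w_j-\chi_R|^2\to0$, where $\delta_j=\delta(\e_j)$. We claim that
\begin{equation}\label{gliminf}
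\liminf_j\EE_{\e_j}(w_j,G)\ge\Sigma R^{n-1}.
\end{equation}
By averaging we find, on each side of $\partial B_R$ and at distance $o(1)$ from it, a spherical shell of width $4\delta_j$ in which $\sum\delta_j^{n-1}|w_j-\chi_R|^2\to0$. We replace $w_j$ by $\chi_R$ beyond the middle spheres of these shells. As $\e_j\le C\delta_j$, the new function has total energy at most $\EE_{\e_j}(w_j,G)+o(1)$. By continuity, $\delta_j/R=\delta(\e_j')$ for some $\e_j'=(1+o(1))\e_j/R$. A dilation by $1/R$ now gives \eqref{gliminf}.

Next we average the energy of $T((1-|x+\xi|)/\e)$ in an annulus around $\partial B_1$ over $\xi\in[0,\delta)^n$. We apply \eqref{gliminf} to a translate whose energy does not exceed the average, and get
\begin{equation}\label{gap}
\Sigma\le\int_{S^{n-1}}\int_\R\Big(\sum_k\frac{|T(s+\ell_*\nu_k)-T(s)|^2}{2\ell_*^2}+W(T)\Big)ds\,d\mathcal H^{n-1}(\nu)<\Sigma_0,
\end{equation}
where $\Sigma_0:=\frac43\mathcal H^{n-1}(S^{n-1})$. The last inequality is Jensen's, which is strict because $T'$ is constant on no interval.

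\smallskip\noindent{\bf Step 2:} the energy balance. Suppose that convergence holds for every $R$. Let $v_j$ be the solution whose datum is $w_j$, for a sequence as in the definition of $\Sigma$ with $\EE_{\e_j}(w_j,\R^n)\to\Sigma$. By comparison with the data $\chi_R$ for $R$ near $1$,
\[
v_j\to\sign(\Theta(x)-t),\qquad\Theta(x):=\frac{1-|x|^2}{2(n-1)},
\]
locally uniformly in $\{0<t\ne\Theta(x)\}$. We drop the index $j$, and fix a small $\beta>0$. The energy identity and \eqref{gliminf} at time $\beta$ give
\begin{equation}\label{budget}
\int_0^\beta\EE_\e(v,\R^n)\,dt\le\beta\Sigma+o(1),\qquad\int_0^\beta\sum\e\delta^n|\partial_tv|^2\,dt\le(n-1)^2\beta\Sigma+C\beta^2+o(1).
\end{equation}
Let $G:=\{2\beta^2<\Theta<\beta-2\beta^2\}$. With a smooth cut-off in time we define $\tilde v$ on $G\times\R$, equal to $v$ for $\beta^2\le t\le\beta-\beta^2$, to $1$ for $t\le\beta^2/2$, and to $-1$ for $t\ge\beta-\beta^2/2$. In the two intermediate intervals $1-|v|=O(\e^2)$ by Lemma \ref{l:elem}$(i)$. So the bounds \eqref{budget} hold for $\tilde v$ on $G\times\R$. In particular,
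\[
J:=\frac1{(n-1)^2\beta}\sum_G\e\delta^n\int_\R|\partial_t\tilde v|^2\,dt\le\Sigma+C\beta+o(1).
\]

\smallskip\noindent{\bf Step 3:} shifting time site by site. For $\lambda\in[0,2]$ set
\[
g(\lambda):=\frac1\beta\int_\R\EE_\e\big(\tilde v(\cdot,t+(1-\lambda)\Theta(\cdot)),G\big)\,dt .
\]
We have $g(1)\le\Sigma+o(1)$. The shifted function tends to $\sign(\lambda\Theta-t)$. So \eqref{gliminf} and Fatou's lemma give $g(\lambda)\ge\lambda\Sigma-C\beta-o(1)$ for each $\lambda\in[1,2]$.

The potential part of $g$ does not depend on $\lambda$. For a bond $(x,x')$,
\[
\frac{d^2}{db^2}\,\frac12\int_\R|\tilde v(x,t+b)-\tilde v(x',t)|^2\,dt=\int_\R\partial_t\tilde v(x,t+b)\,\partial_t\tilde v(x',t)\,dt,
\]
which is at most $\frac12\int_\R(|\partial_t\tilde v(x,\cdot)|^2+|\partial_t\tilde v(x',\cdot)|^2)\,dt$. Since $|\nabla\Theta|\le1/(n-1)$ in $G$, summing over the bonds gives $g''\le J+o(1)$ uniformly. Hence, with $\mu:=\sqrt\beta$,
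\[
\mu\,g(0)\le(1+\mu)g(1)-g(1+\mu)+\tfrac12\mu(1+\mu)J+o(1),
\]
and so $g(0)\le\frac12\Sigma+C\sqrt\beta+o(1)$.

Finally, $g(0)$ is at least the potential part of $g$. The Modica--Mortola inequality in the time variable, at each site, therefore gives
\[
\Sigma+C\sqrt\beta+o(1)\ge g(0)+\frac J2\ge\sum_G\frac{\delta^n}{(n-1)\beta}\int_\R(1-\tilde v^2)|\partial_t\tilde v|\,dt\ge\frac{4|G|}{3(n-1)\beta}-o(1).
\]
As $\beta\to0$, the quotient $4|G|/(3(n-1)\beta)$ tends to $\Sigma_0$. Letting first $j\to+\infty$ and then $\beta\to0$, we obtain $\Sigma\ge\Sigma_0$, which contradicts \eqref{gap}.
\end{proof}

\end{document}
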